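\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pl}{\shortparallel}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Hilbert expansion without Knudsen layers]{The incompressible Euler
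expansion of the Boltzmann equation in a specular channel, without Knudsen layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Wang, Wang and Xiao justified a Hilbert expansion with viscous and
Knudsen layers for the hard-sphere Boltzmann equation in a channel with
specular walls, in the incompressible Euler scaling. We give a shorter proof
of their theorem, under weaker hypotheses. The main point is that the inner
expansion is symmetric under reflection in the wall at every order. Hence no
Knudsen layer is needed, and each viscous layer is obtained from a linear heat
equation on the whole line. The same reflection turns the remainder estimate
into a periodic problem with straight characteristics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Fix an integer $n\ge3$ and let $\Omega=\T^2\times(0,1)$. We study the problem
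\begin{equation}\label{B}
\e^{n-2}\pa_tF+v\cdot\nabla_xF=\e^{-n}Q(F,F),\qquad
F(t,x,v)=F(t,x,\cR v)\ \text{ for }x\in\pa\Omega,
\end{equation}
where $\cR v=(v_1,v_2,-v_3)$. Here $Q=Q_+-Q_-$, and $Q_\pm$ are the
\emph{symmetric} bilinear forms with
\begin{align*}
Q_+(F,F)&=\int_{\R^3}\int_{\mathbb S^2}|(v-v_*)\cdot e|\,F(v')F(v_*')\,de\,dv_*,\\
Q_-(F,F)&=\int_{\R^3}\int_{\mathbb S^2}|(v-v_*)\cdot e|\,F(v)F(v_*)\,de\,dv_*,
\end{align*}
and $v'=v-((v-v_*)\cdot e)e$, $v_*'=v_*+((v-v_*)\cdot e)e$. The Mach number is
$\e^{n-2}$ and the Knudsen number is $\e^n$, so the Reynolds number is
$\e^{-2}$ and the expected limit is an incompressible Euler flow.

In the absence of walls, truncated Hilbert expansions were justified by
Caflisch \cite{Caf} for the compressible Euler limit and by De Masi, Esposito
and Lebowitz \cite{DEL} for the incompressible limits. Guo, Jang and Jiang
\cite{GJJ} recast the remainder estimate in the $L^2$--$L^\infty$ framework of
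\cite{Guo}. The incompressible Euler limit can also be reached by relative
entropy \cite{SR} or by moment closure \cite{BK}; these methods do not aim at
an expansion to high order.

For a specular wall, Guo, Huang and Wang \cite{GHW} constructed an expansion
about a compressible Euler flow with an interior part, a viscous layer and a
Knudsen layer. Their scheme was extended to soft potentials \cite{OW}, to a
disk \cite{HOW} and to Maxwell reflection \cite{JLT}. For incompressible Euler
limits with diffuse or Maxwell reflection, see \cite{JK,JWWZ}. The work closest
to ours is that of Huang, Wang, Wang and Xiao \cite{HWWX}, who carried out the
three-scale scheme for \eqref{B}. They solve a kinetic half-space problem at
each order, derive the fluid boundary conditions from its solvability, and
estimate the remainder along trajectories with an unbounded number of bounces.

Our purpose is to prove the main theorem of \cite{HWWX} without these three
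steps. No result of \cite{HWWX} or \cite{GHW} is used in the proof.

\subsection{Asymptotic expansion}
Put $m=n-2\ge1$, $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and
\[
\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g),\qquad \bL f=-2\Gamma(\sqrt\mu,f).
\]
The orthogonal projection onto the null space $\mathcal N$ of $\bL$ is written
\[
\bP f=\big\{\rho+u\cdot v+\tfrac12\theta(|v|^2-3)\big\}\sqrt\mu .
\]
For $F=\mu+\e^m\sqrt\mu f$, the equation in \eqref{B} becomes
\begin{equation}\label{E}
\cE(f):=\bL f-\e^m\Gamma(f,f)+\e^{m+2}v\cdot\nabla_xf+\e^{2m+2}\pa_tf=0 .
\end{equation}

\subsubsection{Interior expansion}
This is a formal series $f=\sum_{k\ge0}\e^kf_k(t,x,v)$ solving \eqref{E}. Its
leading term is $f_0=\bP f_0$, where
\begin{equation}\label{Euler}
\begin{gathered}
\pa_tu_0+u_0\cdot\nabla u_0+\nabla p=0,\qquad \dv u_0=0,\qquad u_{0,3}|_{\pa\Omega}=0,\\
\pa_t\theta_0+u_0\cdot\nabla\theta_0=0,\qquad \rho_0+\theta_0=\text{const}.
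\end{gathered}
\end{equation}

\subsubsection{Viscous boundary layer expansion}
Let $y_-=x_3/\e$ and $y_+=(1-x_3)/\e$. The map $(x_3,v_3)\mapsto(1-x_3,-v_3)$
exchanges the walls, so we write formulas for the lower wall only and drop the
sign $\pm$. With $h|_0$ denoting the trace at $x_3=0$, set
\[
\cT f=\sum_{k,l\ge0}\e^{k+l}\frac{y^l}{l!}\,\pa_3^lf_k|_0 .
\]
The viscous layer is a series $\bar f=\sum_{k\ge1}\e^k\bar f_k(t,x_\pl,y,v)$,
decaying as $y\to\infty$, such that the \emph{inner expansion}
\begin{equation}\label{inner}
\tilde f=\cT f+\bar f
\end{equation}
solves \eqref{E} with $\pa_3$ replaced by $\e^{-1}\pa_y$. These are the
interior and viscous hierarchies of \cite{HWWX}.

\subsection{Hilbert expansion}
Let $\phi$ be smooth, with $\phi=1$ on $[0,\frac14]$ and $\phi=0$ on
$[\frac12,\infty)$. Define
\begin{equation}\label{Fa}
F^a=\mu+\e^m\sqrt\mu f^a,\qquad
f^a=\sum_{k=0}^N\e^kf_k+\sum_\pm\phi(\e y_\pm)\sum_{k=1}^N\e^k\bar f_k^\pm(t,x_\pl,y_\pm,v).
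\end{equation}
Let $\cM$ be the Maxwellian with density $1+\e^m\rho_0$, velocity $\e^mu_0$ and
temperature $1+\e^m\theta_0$. Let $\mu_M$ be the centered Maxwellian with unit
density and a fixed temperature $\theta_M\in(\frac12,1]$. We assume that
$\mu_M\le C\cM$ for small $\e$, which is automatic if $\theta_M<1$. Our norms are
\[
[G]_2=\|G/\sqrt{\cM}\|_{L^2_{x,v}},\qquad
[G]_\infty=\|\omega G\|_{L^\infty_{x,v}},\qquad \omega=\la v\ra^\beta\mu_M^{-1/2}.
\]
A \emph{solution} of \eqref{B} is a function with $\sup_t[F(t)]_\infty<\infty$
that satisfies the equation in integrated form along almost every specular
trajectory.

\begin{theorem}\label{main}
Let $n\ge3$, and let $N$ be an integer and $d,k_0,\beta$ real numbers with
\[
d\ge\frac{3n}2,\qquad k_0>d+1,\qquad \beta\ge3+\frac d{n-1},\qquad N\ge2n+k_0-3 .
\]
Let a solution of \eqref{Euler} on $[0,\tau]$ and initial data for the
profiles be given as in Proposition \ref{profiles}, and form $F^a$ from the
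profiles constructed there. Suppose that
\[
F(0)=F^a(0)+\e^{n-2+k_0}F_R(0)\ge0,\qquad [F_R(0)]_2+\e^d[F_R(0)]_\infty\le C_0,
\]
with $C_0$ independent of $\e$. Then there are $\e_0,C>0$ such that for
$0<\e\le\e_0$ the problem \eqref{B} has a unique solution on $[0,\tau]$. It
satisfies
\begin{equation}\label{bound}
F=F^a+\e^{n-2+k_0}F_R\ge0,\qquad
\sup_{0\le t\le\tau}\big\{[F_R(t)]_2+\e^d[F_R(t)]_\infty\big\}\le C .
\end{equation}
\end{theorem}

\begin{remark}
The choice $d=3n-3$ gives \cite[Theorem 1.1]{HWWX}, where $k_0>3n-2$ and
$\beta\ge\frac92+\frac{k_0-1}{n-1}>6$. We check in \S\ref{compare} that the
hypotheses made there imply ours, and that the profiles agree, with zero
Knudsen layers. We also treat there the degree $\fb$ at which \cite{HWWX}
truncates Taylor series. The choice $d=3n/2$ allows a smaller $k_0$.
\end{remark}

\begin{remark}
By \eqref{bound}, $\e^{2-n}(F-\mu)-\sqrt\mu f_0=O(\e)$ in both norms,
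uniformly on $[0,\tau]$. This is the incompressible Euler limit.
\end{remark}

Let us describe the argument. Equation \eqref{E} is invariant under
$(y,v)\mapsto(-y,\cR v)$. The interior solution does not share this symmetry,
but we show that the viscous layer restores it completely: the Taylor
coefficients of $\tilde f_k$ at $y=0$ are those of a symmetric function. In
particular $\tilde f_k$ satisfies the specular condition exactly, and nothing
is left for a Knudsen layer to correct. The proof is an induction. At each
order we insert a symmetric trial function. Its defect is automatically even
and decaying, and is removed by solving a heat equation on $y\in\R$. No source
term has to be computed. The free constant in the pressure is fixed by
conservation of energy. Finally, the remainder is estimated on the doubled
channel, which is a torus.

Several ingredients are borrowed. That a flat specular wall is a plane of
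symmetry is classical in kinetic theory \cite{Sone}; for mirror extensions of
viscous flows with slip see \cite{BCG}, and for their weak boundary layers see
\cite{IS}. It is observed in \cite{HWWX} that the first $n-2$ Knudsen layers
vanish, and parity in $v_3$ is used there to close the case $n=3$. We have not
seen the vanishing at all orders in the literature. Section \ref{rem} follows
\cite{Caf,Guo,GJJ} and uses Vidav's iteration \cite{Vidav}, written in kinetic
units as in \cite{GJZ}. The method depends on the walls being flat.

Section \ref{reform} puts the hierarchies in conservation form. Section
\ref{bc} treats the boundary conditions and the pressure, and Section
\ref{lin} solves two linear systems. The profiles are built in Section
\ref{sol}, and Theorem \ref{main} is proved in Section \ref{rem}.

\medskip
\noindent{\bf Notations.} Constants $C,c>0$ never depend on $\e$. We write
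$x_\pl=(x_1,x_2)$, $\la v\ra=(1+|v|^2)^{1/2}$, $\la\cdot,\cdot\ra$ for the inner
product of $L^2(\R^3_v)$, and $|g|_\nu^2=\int\la v\ra g^2dv$. Coefficients of
negative order are zero. For an integer $r$, called the \emph{index}, let
\begin{align*}
X^r&=\{h(t,x):\ \pa_t^j\pa_x^\alpha h\in L^\infty(0,\tau;L^2(\Omega)),\ \ 2j+|\alpha|\le r\},\\
Y^r&=\{h(t,x_\pl,y):\ y^l\pa_t^j\pa_{x_\pl,y}^\alpha h\in L^\infty(0,\tau;L^2(\T^2\times\R_+)),\ \ l+2j+|\alpha|\le r\},
\end{align*}
and let $Y^r_0$ be the time-independent version of $Y^r$. Let $\mathcal G$ be
the space of functions of $v$ that are $O(e^{-a|v|^2})$ for every $a<\frac14$.
A function that also depends on $v$ is said to lie in $X^r$ (or $Y^r$) if it
is a finite sum of products of an element of $X^r$ (or $Y^r$) and an element
of $\mathcal G$.

\section{Reformulation of the expansions}\label{reform}

\subsection{The collision operator}
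We use the following classical facts; see \cite[Chapter 7]{CIP} and
\cite[Lemma 3]{Guo}. The operator $\bL=\nu-K$ is self-adjoint,
$\nu\simeq\la v\ra$, and
\begin{equation}\label{gap}
\la\bL g,g\ra\ge c\,|(\bI-\bP)g|_\nu^2 .
\end{equation}
For $\varpi=\la v\ra^\beta e^{a|v|^2}$ with $\beta\ge0$ and $0\le a<\frac14$,
the kernel $k_\varpi$ of $K_\varpi=\varpi K\varpi^{-1}$ satisfies
\begin{equation}\label{ker}
|k_\varpi(v,v')|\le C\,\frac{e^{-c|v-v'|^2}}{|v-v'|},\qquad
\int_{\R^3}|k_\varpi(v,v')|\,dv'\le\frac C{\la v\ra}.
\end{equation}
Next let $W=\la v\ra^\beta e^{b|v|^2}$ with $b>0$. Conservation of energy gives
$W(v)\le CW(v')W(v_*')e^{-b|v_*|^2}$. Hence, locally uniformly in $b$,
\begin{equation}\label{bil}
W|Q_\pm(G,H)|\le C\la v\ra\,\|WG\|_{L^\infty_v}\|WH\|_{L^\infty_v}.
\end{equation}

\begin{lemma}\label{G}
The operators $\bP$, $\bL$, $\Gamma$, $\bL^{-1}(\bI-\bP)$ and multiplication
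by $v$ preserve $\mathcal G$.
\end{lemma}

\begin{proof}
By \eqref{bil}, only $g=\bL^{-1}h$ with $h\in\mathcal G\cap\mathcal N^\perp$
needs attention. We have $g\in L^2$ by \eqref{gap}, so $g=\nu^{-1}(Kg+h)$ is
bounded by \eqref{ker}. The weight $\varpi_j=\min\{e^{a|v|^2},j\}$ satisfies
$\varpi_j(v)/\varpi_j(v')\le1+e^{a|v|^2-a|v'|^2}$. Thus \eqref{ker} gives
$\varpi_j|g|\le C\la v\ra^{-1}\|\varpi_jg\|_{L^\infty}+C$, uniformly in $j$.
For large $|v|$ the factor $C\la v\ra^{-1}$ is below $\frac12$, and for the
remaining $v$ we already have $\varpi_j|g|\le C$. So
$\|\varpi_jg\|_{L^\infty}\le C$, and we let $j\to\infty$.
\end{proof}

\subsection{Interior expansion}
Write $f=\bP f+\e^m\psi$, and put
\begin{gather*}
q=\rho+\theta,\qquad \sigma=\theta-\tfrac25q,\qquad w=(u_1,u_2,\theta),\\
A=\la v\otimes v\sqrt\mu,\psi\ra,\qquad B=\tfrac15\la v(|v|^2-5)\sqrt\mu,\psi\ra .
\end{gather*}
The microscopic part of \eqref{E} is
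\begin{equation}\label{psi}
\psi=\bL^{-1}\big\{\Gamma(f,f)-\e^2(\bI-\bP)v\cdot\nabla_xf-\e^{2m+2}\pa_t\psi\big\}.
\end{equation}
Testing \eqref{E} against $\sqrt\mu$, $v\sqrt\mu$ and $\frac15(|v|^2-5)\sqrt\mu$
gives its macroscopic part:
\begin{equation}\label{cons}
\e^m\pa_t\rho+\dv u=0,\qquad \pa_tu+\dv A+\e^{-m}\nabla q=0,\qquad \pa_t\sigma+\dv B=0 .
\end{equation}
The coefficients of $\e^k$ in \eqref{cons} are the \emph{interior equations of
order $k$}. We always regard $\psi$ as defined by \eqref{psi}. Since
$f_k=\bP f_k+\psi_{k-m}$ and $m\ge1$, this is a recursion:
$\psi_0=\bL^{-1}\Gamma(f_0,f_0)$, and
\begin{equation}\label{lead}
\psi_k=2\bL^{-1}\Gamma(f_0,\bP f_k)+\text{terms determined by }\bP f_0,\dots,\bP f_{k-1}
\qquad(k\ge1).
\end{equation}

For $g=\varphi\sqrt\mu\in\mathcal N$, differentiate
$Q(\mu e^{s\varphi},\mu e^{s\varphi})=0$ twice at $s=0$. This gives the
identity $2\bL^{-1}\Gamma(g,g)=(\bI-\bP)(\varphi^2\sqrt\mu)$ of \cite{BGL}.
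Polarize it and take Gaussian moments. For $g,g'\in\mathcal N$, the fluxes of
$2\bL^{-1}\Gamma(g,g')$ are then
\begin{equation}\label{flux}
A=u\otimes u'+u'\otimes u-\tfrac23(u\cdot u')I,\qquad B=\theta u'+\theta'u .
\end{equation}
In particular, \eqref{Euler} gives the interior equations through order $0$,
with $\nabla q_j=0$ for $j<m$ and $\nabla q_m=\nabla(p+\frac13|u_0|^2)$.

\subsection{Viscous boundary layer}
For each quantity $h$ built from $f$, let $\tilde h$ be the same quantity
built from $\tilde f$, and put $\bar h=\tilde h-\cT h$. The map $\cT$ respects
products and turns $\pa_3$ into $\e^{-1}\pa_y$. Therefore \eqref{lead} holds
with tildes, and
\begin{equation}\label{psibar}
\bL\bar\psi=2\Gamma(\cT f,\bar f)+\Gamma(\bar f,\bar f)
-(\bI-\bP)(\e v_3\pa_y+\e^2v_\pl\cdot\nabla_\pl)\bar f-\e^{2m+2}\pa_t\bar\psi .
\end{equation}
With $J^i=(A_{i1},A_{i2},B_i)$, the inner form of \eqref{cons} reads
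\begin{gather}
\pa_y\tilde u_{k+1,3}=-\dv_\pl\tilde u_{k,\pl}-\pa_t\tilde\rho_{k-m},\label{M}\\
\pa_y(\tilde q_{k+m}+\tilde A_{k,33})=-\pa_t\tilde u_{k-1,3}-\sum_{i=1}^2\pa_i\tilde A_{k-1,i3},\label{N}\\
E_k:=\pa_t(\tilde u_{k,\pl},\tilde\sigma_k)+(\nabla_\pl\tilde q_{k+m},0)
+\sum_{i=1}^2\pa_i\tilde J^i_k+\pa_y\tilde J^3_{k+1}=0 .\label{W}
\end{gather}
The same three equations with bars are the \emph{layer equations of order $k$}.
If the interior equations hold through order $k$, then the terms $\cT h$
cancel, and \emph{the bar and tilde forms coincide}. We shall read decay from
the first and parity from the second.

Since $\tilde f_0=f_0|_0$ and $u_{0,3}|_0=0$, \eqref{lead} and \eqref{flux} show that
\begin{equation}\label{J}
\tilde J^3_{k+1}=\tilde u_{k+1,3}\,w_0|_0+\text{terms determined by }
\bP\tilde f_0,\dots,\bP\tilde f_k .
\end{equation}
So the only quantities of order above $k$ in the layer equations of order $k$
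are $\bar u_{k+1,3}$ and $\bar q_{k+m}$. We always obtain these by integrating
the bar forms of \eqref{M} and \eqref{N} from $y=\infty$. Then $E_k$ becomes a
function of $\bar w_k$, and we only need its increment. Let
\[
\lambda=\la v_1v_3\sqrt\mu,\bL^{-1}(v_1v_3\sqrt\mu)\ra,\qquad
\kappa=\tfrac14\big\la v_3(|v|^2-5)\sqrt\mu,\bL^{-1}\big(v_3(|v|^2-5)\sqrt\mu\big)\big\ra,
\]
and $D=\operatorname{diag}(\lambda,\lambda,\frac25\kappa)>0$.

\begin{lemma}\label{incr}
Let $k\ge1$ and $\tilde u_{1,3}=y\,\pa_3u_{0,3}|_0$. Keep the interior
profiles, the layers of order below $k$, $\bar u_{k,3}$ and $\bar q_k$ fixed,
and add a decaying $Z=(Z_\pl,Z_\theta)$ to $\bar w_k$. Then
$\tilde J^3_{k+1}-\tilde u_{k+1,3}w_0|_0$ changes by
$\tilde u_{1,3}Z-D\pa_yZ$, and $E_k$ changes by
\begin{equation}\label{L}
\cL Z:=\pa_tZ+u_{0,\pl}|_0\cdot\nabla_\pl Z+y\,\pa_3u_{0,3}|_0\,\pa_yZ
+Z_\pl\cdot\nabla_\pl w_0|_0-D\pa_y^2Z .
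\end{equation}
\end{lemma}

\begin{proof}
We omit $|_0$ and denote changes by $\Delta$. We have
$\Delta\tilde\sigma_k=Z_\theta$, and
\[
z:=\Delta\tilde f_k=\{Z_\pl\cdot v_\pl+\tfrac12Z_\theta(|v|^2-5)\}\sqrt\mu,\qquad
\Delta\tilde\psi_k=2\bL^{-1}\Gamma(f_0,z).
\]
By \eqref{M}, $\pa_y\Delta\tilde u_{k+1,3}=-\dv_\pl Z_\pl$. By \eqref{N} and
\eqref{flux}, $\Delta\tilde q_{k+m}=\frac23u_{0,\pl}\cdot Z_\pl$. This cancels
the isotropic part of $\Delta\tilde A_k$ in \eqref{W}.

The normal flux $\tilde J^3_{k+1}$ sees only the part of $\tilde\psi_{k+1}$
that is odd in $v_3$. The functions $f_0$, $\tilde\psi_0$, $z$ and
$\Delta\tilde\psi_k$ are even in $v_3$. So the odd parts of $\tilde f_1$ and
$\Delta\tilde f_{k+1}$ are $\tilde u_{1,3}v_3\sqrt\mu$ and
$\Delta\tilde u_{k+1,3}v_3\sqrt\mu$, also when $m=1$. The term $\Gamma(z,z)$,
which occurs for $k=1$, is even. Hence the odd part of
$\bL\Delta\tilde\psi_{k+1}$ is
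\[
2\Gamma(f_0,\Delta\tilde u_{k+1,3}v_3\sqrt\mu)+2\Gamma(\tilde u_{1,3}v_3\sqrt\mu,z)
-(\bI-\bP)v_3\pa_yz .
\]
By \eqref{flux} and parity in $v_1,v_2$, we get
$\Delta\tilde J^3_{k+1}=w_0\Delta\tilde u_{k+1,3}+\tilde u_{1,3}Z-D\pa_yZ$. Thus
\[
\Delta E_k=\pa_tZ+\sum_{i=1}^2\pa_i(u_{0,i}Z+Z_iw_0)-w_0\dv_\pl Z_\pl
+\pa_y(\tilde u_{1,3}Z)-D\pa_y^2Z .
\]
This equals $\cL Z$, because $\dv u_0=0$.
\end{proof}

\section{Boundary conditions and normalization of the pressure}\label{bc}

\subsection{Boundary conditions}
We call $h$ \emph{even to order $r$} if $\pa_y^jh|_{y=0}=0$ for all odd $j<r$,
and \emph{odd to order $r$} if this holds for all even $j<r$. We call $g(y,v)$
\emph{symmetric to order $r$} if
\[
\pa_y^jg(0,\cR v)=(-1)^j\pa_y^jg(0,v),\qquad 0\le j<r .
\]
Symmetry is preserved by $\bP$, $\bL^{-1}$, $\Gamma$, $\pa_t$,
$v_\pl\cdot\nabla_\pl$ and $v_3\pa_y$; the last lowers the order by one. We
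suppress the orders in this section and count them in Section \ref{sol}.

The function $\bP\tilde f_k$ is symmetric exactly when $\tilde w_k$ and
$\tilde q_k$ are even and $\tilde u_{k,3}$ is odd. In particular we shall need
\begin{gather}
u_{k,3}|_0=-\bar u_{k,3}|_{y=0},\label{bc1}\\
\pa_y^j\bar w_k|_{y=0}=-\pa_3^jw_{k-j}|_0\qquad(j\text{ odd}).\label{bc2}
\end{gather}
Only \eqref{bc1} and the case $j=1$ of \eqref{bc2} are boundary conditions.
The other relations will be propagated by the equations, thanks to the next
lemma.

\begin{lemma}\label{parity}
Let $k\ge1$. Assume that $\bP\tilde f_j$ is symmetric for $j<k$, and that
\eqref{bc1} holds.
\begin{enumerate}
\item If \eqref{M} and \eqref{N} hold through order $k-1$, then
$\tilde u_{k,3}$ is odd and $\tilde q_k$ is even.
\item If they also hold at order $k$, and $\tilde w_k$ is even, then
$\tilde J^3_{k+1}-\tilde u_{k+1,3}w_0|_0$ is odd and $E_k$ is even.
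\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{psi}, $\tilde\psi_j$ is symmetric whenever
$\bP\tilde f_0,\dots,\bP\tilde f_j$ are. In that case $\tilde J^1_j$,
$\tilde J^2_j$ and $\tilde A_{j,33}$ are even, and $\tilde J^3_j$ is odd. So
\eqref{M} shows that $\pa_y\tilde u_{k,3}$ is even, and \eqref{N} shows that
$\pa_y\tilde q_k$ is odd. Together with \eqref{bc1}, this gives (1).

In case (2), $\bP\tilde f_k$ is symmetric too. The same argument shows that
$\pa_y\tilde u_{k+1,3}$ and $\tilde q_{k+m}$ are even. By \eqref{J},
$\tilde J^3_{k+1}-\tilde u_{k+1,3}w_0|_0$ is the value of $\tilde J^3_{k+1}$
for the symmetric choice $\bP\tilde f_{k+1}=0$, so it is odd. Hence every term
of \eqref{W} is even.
\end{proof}

\subsection{Normalization of the pressure}
The interior equations determine only $\nabla q_k$. For a density $h$, its
total amount at order $k$ is
\[
\cI_k(h)=\int_\Omega h_k\,dx+\sum_\pm\int_{\T^2}\int_0^\infty\bar h^\pm_{k-1}\,dy\,dx_\pl .
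\]
We fix the mean of $q_k$ by conservation of energy:
\begin{equation}\label{energy}
\cI_k(q)\ \text{ is independent of }t .
\end{equation}

\begin{lemma}\label{pressure}
Assume that the equation for $\sigma$ holds in the interior at order $j$ and
in both layers at order $j-1$, and that $\tilde B_{j,3}=0$ at $y=0$ on both
walls. Let $k=j+m$. Then $\dv u_k=-\pa_t\rho_j$ has a solution satisfying
\eqref{bc1} on both walls if and only if $\cI_j(q)$ is independent of $t$.
\end{lemma}

\begin{proof}
We describe each wall in its own coordinates. Integrating the equations for
$\sigma$ gives
$\frac d{dt}\cI_j(\sigma)=\sum_\pm\int_{\T^2}\tilde B_{j,3}|_{y=0}\,dx_\pl=0$.
By \eqref{bc1} and the bar form of \eqref{M}, the outward flux of $u_k$ is
\[
\sum_\pm\int_{\T^2}\bar u_{k,3}|_{y=0}\,dx_\pl
=\sum_\pm\int_{\T^2}\int_0^\infty\pa_t\bar\rho_{j-1}\,dy\,dx_\pl .
\]
So the solvability condition is $\frac d{dt}\cI_j(\rho)=0$. It remains to note
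that $\rho=\frac35q-\sigma$.
\end{proof}

\section{Existence of solutions for two linear systems}\label{lin}

In this section $r\ge4$, and $(u_0,\theta_0)\in X^{r+10}$ solves \eqref{Euler}.

\subsection{The linearized Euler system}

\begin{lemma}\label{LE}
Let $h\in X^r$, and let $z(0)\in H^r(\Omega)$ be divergence free and tangent
to $\pa\Omega$. Then
\[
\pa_tz+u_0\cdot\nabla z+z\cdot\nabla u_0+\nabla\pi=h,\qquad \dv z=0,\qquad z_3|_{\pa\Omega}=0
\]
has a unique solution with $z,\nabla\pi\in X^r$. The scalar equation
$\pa_t\vartheta+u_0\cdot\nabla\vartheta=h$ with $\vartheta(0)\in H^r$ also has
a unique solution in $X^r$.
\end{lemma}

\begin{proof}
The flow of $u_0$ preserves $\Omega$, so transport equations are solved in
$H^r$ by characteristics. For the system we use a projection argument in the
spirit of \cite{KL}. Let $\mathbb Q$ be the $L^2$ projection onto gradients
and $\mathbb P=I-\mathbb Q$. Both are bounded on $H^r$, by regularity for the
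Neumann problem. Hence Picard iteration solves
\[
\pa_tz+u_0\cdot\nabla z+(I-2\mathbb Q)(\mathbb Pz\cdot\nabla u_0)=\mathbb Ph
\]
in $L^\infty(0,\tau;H^r)$. The Lie bracket of $u_0$ and $\mathbb Pz$ is
divergence free and tangent to $\pa\Omega$, so
$\mathbb Q(u_0\cdot\nabla\mathbb Pz)=\mathbb Q(\mathbb Pz\cdot\nabla u_0)$.
Applying $\mathbb Q$ to the equation therefore gives
$\pa_t\mathbb Qz+\mathbb Q(u_0\cdot\nabla\mathbb Qz)=0$. Thus
$\|\mathbb Qz\|_{L^2}$ is constant, hence zero, and $z$ solves the system with
$\nabla\pi=\mathbb Qh-2\mathbb Q(z\cdot\nabla u_0)$. Time derivatives are read
from the equations. Uniqueness follows from the $L^2$ energy estimate.
\end{proof}

\subsection{The parabolic system}

\begin{lemma}\label{LP}
Let $S\in Y^r$ be even to order $r$ and let $Z(0)\in Y^r_0$. Consider
\begin{equation}\label{Neu}
\cL Z=S,\qquad \pa_yZ|_{y=0}=0 .
\end{equation}
The usual compatibility conditions, namely $\pa_t^j\pa_yZ=0$ at $t=y=0$ for
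$2j+1<r$ with time derivatives computed from the equation, hold if and only if
$Z(0)$ is even to order $r$. In that case \eqref{Neu} has a unique solution in
$Y^r$, and it is even to order $r$.
\end{lemma}

\begin{proof}
The equation expresses $\pa_tZ$ as $D\pa_y^2Z+S$ plus terms that preserve
parity and are of lower order in $\pa_y$. The first assertion follows by
induction on $j$.

Extend $S$ and $Z(0)$ evenly to $y\in\R$, which preserves their regularity.
Put $\gamma=\pa_3u_{0,3}|_0$. Let $x_\pl=\Phi(t,\xi)$ be the flow of
$u_{0,\pl}|_0$, and let $y=\ell(t,\xi)\eta$ with $\pa_t\ell=\gamma\ell$ and
$\ell(0,\xi)=1$. In the variables $(t,\xi,\eta)$ the equation is
\[
\pa_tZ+Z_\pl\cdot\nabla_\pl w_0|_0-\ell^{-2}D\pa_\eta^2Z=S,
\]
with $\xi$ as a parameter. The Fourier transform in $\eta$ makes it a linear
ordinary differential equation. For smooth compactly supported data we thus
get a solution that decays rapidly in $y$.

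For $0\le j\le r$, set
\[
\mathsf e_j=\sum_{|\alpha|=j}\|\la y\ra^{r-j}\pa^\alpha Z\|_{L^2}^2,\qquad
\mathsf d_j=\sum_{|\alpha|=j}\|\la y\ra^{r-j}\pa_y\pa^\alpha Z\|_{L^2}^2 .
\]
Apply $\pa^\alpha$ to $\cL Z=S$ and multiply by
$\la y\ra^{2(r-j)}\pa^\alpha Z$. The only commutator terms that grow in $y$ are
$\pa_\pl^{\alpha'}\gamma\cdot y\,\pa_y\pa^{\alpha-\alpha'}Z$ with
$\alpha'\ne0$, and they are controlled by $\mathsf d_{j-|\alpha'|}$. Hence
\[
\mathsf e_j'+c\,\mathsf d_j\le C\sum_{i\le j}\mathsf e_i+C\sum_{i<j}\mathsf d_i+C\|S(t)\|_{Y^r_0}^2 .
\]
Gr\"onwall's inequality and induction on $j$ bound $Z$ in
$L^\infty(0,\tau;Y_0^r)$, and general data follow by density. Time derivatives
are read from the equation, since $y\pa_y$ and $\pa_y^2$ lower the index by
two. The $L^2$ estimate gives uniqueness on $\R$, so $Z$ is even. It also gives
uniqueness for \eqref{Neu}.
\end{proof}

\section{Construction of the expansions}\label{sol}

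\subsection{The profiles}
Set $r_k=4+10(N-k)$.

\begin{proposition}\label{profiles}
Let $(\rho_0,u_0,\theta_0)\in L^\infty(0,\tau;H^{r_0+1}(\Omega))$ solve
\eqref{Euler}. For $1\le k\le N$, let $(\rho_k,u_k,\theta_k)(0)\in H^{r_k+1}(\Omega)$
and $\bar w^\pm_k(0)\in Y_0^{r_k}$ be compatible, in the following sense.
\begin{enumerate}
\item[(a)] At $t=0$, the quantities $\nabla q_k$, $\dv u_k$ and
$u_{k,3}|_{\pa\Omega}$ take the values that the lower orders prescribe through
\eqref{cons} and \eqref{bc1}.
\item[(b)] At $t=0$, \eqref{bc2} holds on both walls for all odd $j<r_k$.
\end{enumerate}
Then there are profiles $f_k\in X^{r_k+1}$ and $\bar f^\pm_k\in Y^{r_k}$ with
these initial values that satisfy \eqref{psi}, \eqref{energy}, and the
interior and layer equations through order $N$. Each $\tilde f^\pm_k$ is
symmetric to order $r_k$.
\end{proposition}

\begin{proof}
We first record how indices are counted. A space derivative, a factor $y$, a
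trace, and (by Hardy's inequality) an integral $\int_y^\infty$ each cost one
unit. A time derivative costs two. By Sobolev's inequality, a product of
factors of index $r\ge2$ has index $r$. In particular, the product
$y^l\pa_3^lf_i|_0\,\bar f_j$ has index $\min\{r_i,r_j\}-l$. Since each order
in $\e$ is worth ten units, Lemma \ref{G} and induction in \eqref{psi} and
\eqref{psibar} give the following. If $\bP f_j\in X^{r_j+1}$,
$\bP\bar f_j\in Y^{r_j}$ and $\bP\tilde f_j$ is symmetric to order $r_j$ for
all $j\le k$, then the same is true of $\psi_j$, $\bar\psi_j$, $\tilde\psi_j$.

We say that \emph{stage $k$} is complete when:
\begin{itemize}
\item for $j\le k$, the functions $\bP f_j$ and $\bP\bar f_j$ are known, with
the properties just listed and with \eqref{energy};
\item $\bar u_{k+1,3}$ is known, and so are $\nabla q_j$ and $\bar q_j$ for $j\le k+m$;
\item the interior and layer equations hold through order $k$.
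\end{itemize}
Stage $0$ is given by \eqref{Euler}, with $\bar f_0=0$, $\bar u_{1,3}=0$ and
$\bar q_j=0$ for $j\le m$. Indeed $\bar\psi_0=0$, and $\bar J^3_1=0$ by
\eqref{J}. Now assume that stage $k-1$ is complete, and write $r=r_k$. All
layers of lower order have index at least $r+10$, and all interior profiles of
lower order have index at least $r+11$.

\smallskip
{\it Step 1. The constraints.}
The bar forms of \eqref{M} and \eqref{N} show that
$\bar u_{k,3},\bar q_k\in Y^{r+8}$. The gradient of $q_k$ is known and has
index $r+9$ by \eqref{cons}. Its mean is determined by \eqref{energy} and the
data, so $q_k\in X^{r+8}$. We impose \eqref{bc1}; for $k=1$ this gives
$\tilde u_{1,3}=y\,\pa_3u_{0,3}|_0$. By Lemma \ref{pressure} with $j=k-m$, the
Neumann problem
\[
\dv\nabla\varphi=-\pa_t\rho_{k-m},\qquad
\pa_3\varphi|_0=-\bar u_{k,3}|_{y=0}\quad\text{on both walls}
\]
is solvable, and $\nabla\varphi\in X^{r+7}$.

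\smallskip
{\it Step 2. The interior profile.}
Put $z=u_k-\nabla\varphi$. By \eqref{lead} and \eqref{flux}, the interior
equations of order $k$ become $\dv z=0$ and
\begin{gather*}
\pa_tz+u_0\cdot\nabla z+z\cdot\nabla u_0+\nabla\big(q_{k+m}-\tfrac23u_0\cdot u_k\big)=h,\\
\pa_t\theta_k+u_0\cdot\nabla\theta_k=h'-u_k\cdot\nabla\theta_0 ,
\end{gather*}
with known $h,h'\in X^{r+5}$, and $z_3=0$ on the walls. By (a) and Lemma
\ref{LE}, we obtain $u_k$, $\nabla q_{k+m}$, $\theta_k$ and
$\rho_k=q_k-\theta_k$ in $X^{r+1}$.

\smallskip
{\it Step 3. The viscous layer.}
Let $\Pi(y)$ be the sum of the odd powers in the polynomial $(\cT w)_k$. It
involves only interior profiles of order below $k$. Take as a trial value of
$\bar w_k$ the function
\[
\bar w^*=-\phi(y)\Pi(y)\in Y^{r+9}.
\]
Then $\tilde w_k$ is an even polynomial near $y=0$, and
$\bP\bar f_k\in Y^{r+8}$. Let $E^*$ be the resulting value of $E_k$.

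We estimate $E^*$ in its bar form. In the formulas for $\bar\psi_k$,
$\bar u_{k+1,3}$, $\bar q_{k+m}$ and $\bar J^3_{k+1}$, the interior profile
$f_k$ occurs only once, through the term $2\Gamma(f_k|_0,\bar f_1)$ of
$\bL\bar\psi_{k+1}$. Apart from this term, the four functions have index at
least $r+6$. The $y$-derivative of the exceptional term has index $r$, because
it falls on $\bar f_1$. Hence $E^*\in Y^r$.

By Lemma \ref{parity}, $\bP\tilde f_k$ is symmetric to order $r+8$ and $E^*$ is
even. Passing from $\bP\tilde f_k$ to $E^*$ takes at most two $y$-derivatives,
and $f_k|_0$ does not depend on $y$. So $E^*$ is even to order $r$. By (b),
$\bar w_k(0)-\bar w^*(0)$ is even to order $r$ as well. Lemma \ref{LP} gives a
solution $Z\in Y^r$, even to order $r$, of
\begin{equation}\label{Z}
\cL Z=-E^*,\qquad Z(0)=\bar w_k(0)-\bar w^*(0).
\end{equation}
Set $\bar w_k=\bar w^*+Z$. Then $E_k=0$ by Lemma \ref{incr}, and
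$\bP\tilde f_k$ is symmetric to order $r$. This completes stage $k$.
\end{proof}

\begin{remark}\label{extend}
Compatible data of order $k$ exist, whatever compatible data were chosen at
lower orders. Take $u_k(0)=\nabla\varphi(0)$, $\theta_k(0)=0$,
$\bar w_k(0)=\bar w^*(0)$, and any $\rho_k(0)$ with the prescribed gradient.
\end{remark}

\subsection{The approximate solution}

\begin{lemma}\label{approx}
The function $F^a$ is Lipschitz in $(t,x)$ and satisfies the specular
condition. Uniformly on $[0,\tau]$,
\begin{equation}\label{res}
[\cM-\mu]_\infty\le C\e^m,\qquad [F^a-\cM]_\infty\le C\e^{m+1},\qquad
[\sqrt\mu\,\cE(f^a)]_\infty\le C\e^{N+1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\theta_M>\frac12$, we have $[\sqrt\mu g]_\infty<\infty$ for all
$g\in\mathcal G$. In this proof $O(\cdot)$ refers to that norm. By Sobolev's
inequality, the functions $\pa_t^j\pa^\alpha f_k$ and
$y^l\pa_t^j\pa^\alpha\bar f_k$ are $O(1)$ when $l+2j+|\alpha|\le2+N-k$. This
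gives the Lipschitz bound. Taylor's formula gives
$[\cM-\mu-\e^m\sqrt\mu f_0]_\infty\le C\e^{2m}$, and the first two bounds in
\eqref{res} follow. On the wall, $f^a=\sum_{k\le N}\e^k\tilde f_k|_{y=0}$ is
even in $v_3$.

For $x_3\le\frac12$, write $f^a=f^o+\phi(x_3)f^b$, where $f^o$ and $f^b$ are
the truncated interior and layer sums. Then
\[
\cE(f^a)=\cE(f^o)+\phi\,\{\cE(f^o+f^b)-\cE(f^o)\}
+\e^{m+2}\phi'v_3f^b+\e^m\phi(1-\phi)\Gamma(f^b,f^b).
\]
The first term is a polynomial in $\e$ with bounded coefficients, and these
vanish through order $N$. The last two terms are supported in $y\ge1/(4\e)$,
where $f^b=O(\e^N)$. In the braces, consider a term
$\e^{m+i+j}\Gamma(f_i,\bar f_j)$ with $m+i+j\le N$. Replace $f_i$ by its Taylor
polynomial in $x_3=\e y$ of degree $l=N-m-i-j$. The error is $O(\e^{N+1})$,
because $l+1\le N-i-j$, so that $\pa_3^{l+1}f_i$ and $y^{l+1}\bar f_j$ are
bounded. After these replacements, the terms of order at most $N$ are those of
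$\cE(\tilde f)-\cE(\cT f)$, which vanish. The remaining terms are
$O(\e^{N+1})$. The upper half of the channel is treated in the same way.
\end{proof}

\subsection{Comparison with the three-scale expansion}\label{compare}
This subsection identifies the objects of \cite{HWWX} with ours. It is not
used in the proof of Theorem \ref{main}.

\smallskip
{\it Regularity.} In \cite[Proposition 5.1]{HWWX}, the interior data lie in
$H^{s_k}$ and the layer data in a subspace of $Y_0^{\bar s_k}$. The indices
there satisfy $s_0>s_k>\bar s_k\ge4$ for $1\le k\le N$, and
$\bar s_k\ge2s_{k+1}+4$ for $1\le k<N$. So
$\bar s_k\ge2\bar s_{k+1}+6\ge\bar s_{k+1}+10$. It follows that
$\bar s_k\ge r_k$ and $s_k\ge r_k+1$ for $k\ge1$, and that
$s_0>2r_2+6\ge r_0+1$.

\smallskip
{\it The profiles.} In \cite{HWWX}, the series $\cT f$ in \eqref{psibar} is cut
at degree $\fb\ge n+k_0-\frac52$ in $y$. The omitted terms first occur in
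$\bar\psi_{\fb+2}$, whereas stage $k$ uses $\bar\psi_j$ only for $j\le k+1$.
Let $k\le\min\{\fb,N\}$. Suppose that the two constructions agree below order
$k$, and that the Knudsen layers $\hat f_j$ vanish for $j<k$.

The wall conditions of \cite[\S3.1]{HWWX} then say that the fluxes of mass,
tangential momentum and energy vanish. At stage $k$ this means \eqref{bc1} and
\begin{equation}\label{wall}
\tilde J^3_{k+1}-\tilde u_{k+1,3}w_0|_0=0\qquad\text{at }y=0 .
\end{equation}
The mean of $q_k$ is fixed in \cite[\S3.2]{HWWX} by solvability at order $k+m$,
which is \eqref{energy} by Lemma \ref{pressure}. So the two profiles $f_k$
agree, by Lemma \ref{LE}. By Lemmas \ref{incr} and \ref{parity}, \eqref{wall}
is the condition $\pa_yZ|_{y=0}=0$ for \eqref{Z}. By Lemma \ref{LP}, the
compatibility conditions for this problem amount to (b), and the two layers
$\bar f_k$ agree. Finally, $\hat f_k$ is defined as the unique decaying
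solution of a linear half-space problem. Its source is built from the
$\hat f_j$ with $j<k$, and its boundary datum is
$\tilde f_k(\cR v)-\tilde f_k(v)$ at $y=0$. Both vanish, so $\hat f_k=0$.

Thus for $\fb\ge N$ the expansion of \cite{HWWX} is exactly \eqref{Fa}.

\smallskip
{\it The case $\fb<N$.} The terms of order above $\fb$ in \cite{HWWX} then
solve a truncated hierarchy. We do not construct them, because the conclusion
holds with \emph{any} functions bounded in $[\cdot]_\infty$ in their place.
Indeed, keep the data of order at most $\fb$, and complete them by Remark
\ref{extend}. The resulting $F^a$ differs from the given expansion by
$O(\e^{m+\fb+1})$ in $[\cdot]_\infty$. Since $\fb+1>k_0$ and
$[\cdot]_2\le C[\cdot]_\infty$, this difference can be moved into $F_R$, both in
the hypothesis and in the conclusion of Theorem \ref{main}.

\section{Remainder estimates: proof of Theorem \ref{main}}\label{rem}

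We extend all distributions to the torus $\T^2\times(\R/2\mathbb Z)$ by
\[
G(x_\pl,-x_3,\cR v)=G(x_\pl,x_3,v).
\]
Specular trajectories unfold into straight lines, and $Q$ commutes with $\cR$.
So solutions of \eqref{B} are the same as reflection-invariant solutions on the
torus. The extensions of $F^a$ and $\cM$ are Lipschitz, since both are even in
$v_3$ on the walls.

Put $\delta=\e^{n-1}$ and $F=F^a+\e^{m+k_0}F_R$. Then
\begin{equation}\label{R}
(\pa_t+\e^{-m}v\cdot\nabla_x)F_R=\delta^{-2}Q(F+F^a,F_R)+S,\qquad
S=-\e^{2-2n-k_0}\sqrt\mu\,\cE(f^a).
\end{equation}
We have $[S]_\infty\le C$, by \eqref{res} and $N\ge2n+k_0-3$. In the next two
lemmas $F$ is a solution on $[0,T]$, with $T\le\tau$, such that
\begin{equation}\label{small}
\sup_{t\le T}\,[F(t)-\mu]_\infty\le2\eta_0 .
\end{equation}
Here $\eta_0$ is a small constant independent of $\e$ and $T$, and $\e$ is so
small that $[F^a-\mu]_\infty+[\cM-\mu]_\infty\le\eta_0$.

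\subsection{The $L^2$ estimate}

\begin{lemma}\label{L2}
If $\eta_0$ is small enough, then
\[
\frac d{dt}[F_R]_2^2\le C\big(1+\e^{2k_0-2}[F_R]_\infty^2\big)[F_R]_2^2
+C\e^{2d}[F_R]_\infty^2+C .
\]
\end{lemma}

\begin{proof}
Let $g=F_R/\sqrt{\cM}$, so that $|g|\le C\la v\ra^{-\beta}[F_R]_\infty$. Let
$g^\perp$ be its component orthogonal to $\{1,v,|v|^2\}\sqrt{\cM}$. Write
$\|\cdot\|$ for the $L^2_{x,v}$ norm and $\|g\|_\nu=\|\la v\ra^{1/2}g\|$. Then
$\|g\|_\nu\le C\|g\|+\|g^\perp\|_\nu$. By translation and scaling, \eqref{gap}
holds uniformly for the linearization about $\cM$. The Cauchy--Schwarz
inequality and the change of variables $(v,v_*)\mapsto(v',v_*')$ give
\[
\big|\la\cM^{-1/2}Q(\sqrt{\cM}g_1,\sqrt{\cM}g_2),g_3\ra\big|\le C|g_1|_\nu|g_2|_\nu|g_3|_\nu .
\]
Moreover, $Q$ is orthogonal to the collision invariants, and
$|(\pa_t+\e^{-m}v\cdot\nabla_x)\log\cM|\le C\la v\ra^3$. Multiply \eqref{R} by
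$F_R/\cM$ and integrate; all terms are integrable because $\beta>3$. We obtain
\[
\frac12\frac d{dt}\|g\|^2+\frac c{\delta^2}\|g^\perp\|_\nu^2
\le C\|\la v\ra^{3/2}g\|^2+\frac{C\eta}{\delta^2}\|g\|_\nu\|g^\perp\|_\nu+C\|g\|,
\]
where $\eta=[F+F^a-2\cM]_\infty$. By \eqref{small} and \eqref{res},
\[
\eta\le C\eta_0,\qquad \eta/\delta\le C+\e^{k_0-1}[F_R]_\infty .
\]
So for small $\eta_0$, the second term on the right is at most
$\frac c2\delta^{-2}\|g^\perp\|_\nu^2+C(\eta/\delta)^2\|g\|^2$. For the first
term, split the integral at $\la v\ra=c_1/\delta$:
\[
\|\la v\ra^{3/2}g\|^2\le C\|g\|^2+\frac{2c_1^2}{\delta^2}\|g^\perp\|_\nu^2
+C_{c_1}\delta^{2\beta-6}[F_R]_\infty^2 .
\]
Choose $c_1$ small, and note that $\delta^{2\beta-6}\le\e^{2d}$ by the
hypothesis on $\beta$.
\end{proof}

\subsection{The weighted $L^\infty$ estimate}
We now use the kinetic variables $s=t/\delta^2$ and $\xi=x/\e^n$, in which
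\eqref{B} becomes $(\pa_s+v\cdot\nabla_\xi)F=Q(F,F)$. The weight
$\varpi=\omega\sqrt\mu$ is a constant multiple of $\la v\ra^\beta e^{a|v|^2}$
with $a=\frac1{4\theta_M}-\frac14\in[0,\frac14)$, so \eqref{ker} applies to it.
Define
\[
\cS G(s,\xi,v)=\int_0^se^{-\nu(v)s'}G(s-s',\xi-s'v,v)\,ds',
\]
and note that $\|\cS G\|_{L^\infty}\le\|G/\nu\|_{L^\infty}$.

\begin{lemma}\label{Linf}
If $\eta_0$ is small enough, then for $t\le T$,
\[
\sup_{t'\le t}\,[F_R(t')]_\infty\le C\Big([F_R(0)]_\infty+1+\e^{-3n/2}\sup_{t'\le t}\,[F_R(t')]_2\Big).
\]
\end{lemma}

\begin{proof}
Let $h=\omega F_R$, and let $H$ be the left-hand side. By \eqref{R} and \eqref{bil},
\[
(\pa_s+v\cdot\nabla_\xi+\nu)h=K_\varpi h+G,\qquad |G|\le C\nu\,(\eta_0H+1).
\]
For $\Lambda\ge1$, let $K_\Lambda$ have the kernel $k_\varpi$ restricted to
$|v|\le\Lambda$ and $\Lambda^{-1}\le|v-v'|\le\Lambda$. By \eqref{ker}, this
kernel is bounded by $C\Lambda$. As operators on $L^\infty$,
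$\|K_\Lambda\|\le C$ and $\|K_\varpi-K_\Lambda\|\le C/\Lambda$. Duhamel's formula
gives $h=h_1+\cS K_\Lambda h$, where
\[
|h_1|\le[F_R(0)]_\infty+C+C(\eta_0+\Lambda^{-1})H .
\]
Iterating once, we get
$h=h_1+\cS K_\Lambda h_1+\cS K_\Lambda\cS K_\Lambda h$, and
\[
|K_\Lambda\cS K_\Lambda h|(s,\xi,v)\le C\Lambda^2\int_0^se^{-cs'}
\iint_{|v'|,|v''|\le2\Lambda}|h(s-s',\xi-s'v',v'')|\,dv''dv'\,ds' .
\]
The range $s'\le s_1$ contributes at most $C_\Lambda s_1H$. For $s'\ge s_1$,
apply the Cauchy--Schwarz inequality and substitute $\xi-s'v'$ for $v'$. The
Jacobian is $s'^3$, and the new variable covers the torus at most
$C(1+s'\Lambda)^3$ times. Since $d\xi=\e^{-3n}dx$, the double integral is at
most $C_{\Lambda,s_1}\e^{-3n/2}\sup[F_R]_2$. Altogether,
\[
H\le C[F_R(0)]_\infty+C+\big(C\eta_0+C\Lambda^{-1}+C_\Lambda s_1\big)H
+C_{\Lambda,s_1}\e^{-3n/2}\sup_{t'\le t}\,[F_R(t')]_2 .
\]
Take $\eta_0$ and $\Lambda^{-1}$ small, and then $s_1$ small.
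\end{proof}

\subsection{Proof of Theorem \ref{main}}
\

{\it Step 1. Local existence.} In kinetic variables, $h=\omega(F-\mu)$ must satisfy
\[
h=e^{-\nu s}h(0,\xi-sv,v)+\cS\big\{K_\varpi h+\omega Q(h/\omega,h/\omega)\big\}.
\]
On $[0,s_0]$, \eqref{ker} and \eqref{bil} bound the last term by
$Cs_0\|h\|_{L^\infty}+C\|h\|_{L^\infty}^2$, and similarly for differences. Let
$s_0$ and $\eta_0$ be small constants, and let $\|h(0)\|_{L^\infty}\le\eta_0$.
Then the right-hand side is a contraction on the reflection-invariant
functions with $\|h\|_{L^\infty}\le2\eta_0$.

\smallskip
{\it Step 2. The uniform bound.} For small $\e$ we have
$[F(0)-\mu]_\infty\le\eta_0$. Suppose that $F$ exists on $[0,T]$ and satisfies
\eqref{small}. Put $\mathsf y(t)=1+C_0^2+\sup_{t'\le t}[F_R(t')]_2^2$, a
continuous function. Since $d\ge3n/2$, Lemma \ref{Linf} gives
$\e^{2d}[F_R(t)]_\infty^2\le C\mathsf y(t)$. Lemma \ref{L2} then gives
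\[
\mathsf y(t)\le1+2C_0^2+C\int_0^t\big(\mathsf y+\e^{2(k_0-1-d)}\mathsf y^2\big)\,dt' .
\]
As $k_0>d+1$, it follows that $\mathsf y\le C$ on $[0,T]$ for $\e\le\e_0$, with
$C$ and $\e_0$ independent of $T\le\tau$. In particular,
\[
[F(T)-\mu]_\infty\le C\e^m+C\e^{m+k_0-d}\le\eta_0 .
\]
So Step 1 extends $F$ by the time $\delta^2s_0$ and preserves \eqref{small}.
After finitely many extensions we reach $\tau$, with the estimate in
\eqref{bound}.

\smallskip
{\it Step 3. Uniqueness and positivity.} Let $U$ be either $|F-F'|$, where $F'$
is another solution with the same datum, or the negative part of $F$. Put
$G=|F|+|F'|$ in the first case and $G=2|F|$ in the second. In both cases
$U(0)=0$, and along characteristics
\[
(\pa_s+v\cdot\nabla_\xi)U\le(Q_++Q_-)(G,U).
\]
As in the classical local theory (see \cite{Ukai}), we use a decreasing weight,
$W_s=e^{(1/4-\Lambda s)\la v\ra^2}\le C\omega$ for $0\le s\le1/(8\Lambda)$. Let
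$\mathsf u$ be the supremum of $W_sU$ on this interval. By \eqref{bil},
\[
U(s)\le C\mathsf u\int_0^s\la v\ra W_{s'}^{-1}\,ds'\le\frac{C\mathsf u}{\Lambda W_s},
\]
with $C$ independent of $\Lambda$. Taking $\Lambda=2C$ gives $\mathsf u=0$.
Repeating the argument on successive intervals of the same length, we find that
$U\equiv0$. Hence $F$ is unique and nonnegative, and Theorem \ref{main} is
proved. \qed

\begin{thebibliography}{99}

\bibitem{BK} G.-C. Bae and C. Kim, Quantitative closure analysis toward ideal
fluids, arXiv:2603.14671.

\bibitem{BGL} C. Bardos, F. Golse and C. D. Levermore, Fluid dynamic limits of
kinetic equations. I. Formal derivations, J. Stat. Phys. 63 (1991), 323--344.

\bibitem{BCG} H. Beir\~ao da Veiga, F. Crispo and C. R. Grisanti, On the
reduction of PDE's problems in the half-space, under the slip boundary
condition, to the corresponding problems in the whole space, arXiv:1008.3252.

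\bibitem{Caf} R. E. Caflisch, The fluid dynamic limit of the nonlinear
Boltzmann equation, Comm. Pure Appl. Math. 33 (1980), 651--666.

\bibitem{CIP} C. Cercignani, R. Illner and M. Pulvirenti, The Mathematical
Theory of Dilute Gases, Springer, New York, 1994.

\bibitem{DEL} A. De Masi, R. Esposito and J. L. Lebowitz, Incompressible
Navier--Stokes and Euler limits of the Boltzmann equation, Comm. Pure Appl.
Math. 42 (1989), 1189--1214.

\bibitem{Guo} Y. Guo, Decay and continuity of the Boltzmann equation in bounded
domains, Arch. Ration. Mech. Anal. 197 (2010), 713--809.

\bibitem{GHW} Y. Guo, F. Huang and Y. Wang, Hilbert expansion of the Boltzmann
equation with specular boundary condition in half-space, Arch. Ration. Mech.
Anal. 241 (2021), 231--309.

\bibitem{GJJ} Y. Guo, J. Jang and N. Jiang, Local Hilbert expansion for the
Boltzmann equation, Kinet. Relat. Models 2 (2009), 205--214.

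\bibitem{GJZ} Y. Guo, J. Jung and F. Zhou, Strong diffusive limit of the
Boltzmann equation with Maxwell boundary condition, arXiv:1809.06763.

\bibitem{HOW} F. Huang, J. Ouyang and Y. Wang, Hilbert expansion of the
Boltzmann equation on a 2-dimensional disk with specular boundary condition,
arXiv:2504.14932.

\bibitem{HWWX} F. Huang, W. Wang, Y. Wang and F. Xiao, Hilbert expansion of the
Boltzmann equation in the incompressible Euler level in a channel,
arXiv:2210.04616.

\bibitem{IS} D. Iftimie and F. Sueur, Viscous boundary layers for the
Navier--Stokes equations with the Navier slip conditions, Arch. Ration. Mech.
Anal. 199 (2011), 145--175.

\bibitem{JK} J. Jang and C. Kim, Incompressible Euler limit from Boltzmann
equation with diffuse boundary condition for analytic data, arXiv:2005.12192.

\bibitem{JLT} N. Jiang, Y.-L. Luo and S. Tang, Compressible Euler limit from
Boltzmann equation with Maxwell reflection boundary condition in half-space,
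arXiv:2101.11199.

\bibitem{JWWZ} N. Jiang, C. Wang, Y. Wu and Z. Zhang, Incompressible Euler limit
from the Boltzmann equation with Maxwell reflection boundary condition in the
half-space, arXiv:2506.18420.

\bibitem{KL} T. Kato and C. Y. Lai, Nonlinear evolution equations and the Euler
flow, J. Funct. Anal. 56 (1984), 15--28.

\bibitem{OW} J. Ouyang and Y. Wang, Hilbert expansion of Boltzmann equation with
soft potentials and specular boundary condition in half-space,
arXiv:2310.02337.

\bibitem{SR} L. Saint-Raymond, Hydrodynamic limits: some improvements of the
relative entropy method, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26
(2009), 705--744.

\bibitem{Sone} Y. Sone, Molecular Gas Dynamics: Theory, Techniques, and
Applications, Birkh\"auser, Boston, 2007.

\bibitem{Ukai} S. Ukai, The Boltzmann--Grad limit and Cauchy--Kovalevskaya
theorem, Japan J. Indust. Appl. Math. 18 (2001), 383--392.

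\bibitem{Vidav} I. Vidav, Spectra of perturbed semigroups with applications to
transport theory, J. Math. Anal. Appl. 30 (1970), 264--279.

\end{thebibliography}

\end{document}
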